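# A short proof of the intrinsic Taylor formula on Kolmogorov groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagliarani, Pascucci and Pignotti proved a Taylor formula of every order on homogeneous Kolmogorov groups, for functions assumed regular only along the generating vector fields. We give a short, self-contained proof of their full theorem, local and global, with a constant depending only on the group. We expand the function along an arbitrary concatenation of integral curves. Dilating the path shows that the expansion depends only on its endpoint. The remainder estimate, the existence of the missing derivatives and the form of the Taylor polynomial all follow from this.

## 1. The theorem

### The group

Split $\mathbb R^d=V_0\oplus\dots\oplus V_r$ into consecutive coordinate blocks of dimensions $p_0\ge\dots\ge p_r\ge1$. Let $B$ be a $d\times d$ matrix with
$$BV_j=V_{j+1}\quad(0\le j<r),\qquad BV_r=\{0\}.$$
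This is the standing assumption of [PPP]: the subdiagonal blocks of $B$ have full rank and all other blocks vanish. Put $q_i=2j+1$ when $e_i\in V_j$. Write $\partial_i=\partial_{x_i}$, $\partial^\beta=\partial_1^{\beta_1}\cdots\partial_d^{\beta_d}$ and $|\beta|_B=\sum_i q_i\beta_i$.

The group law of [LP], the dilations and the homogeneous norm on $\mathbb R^{1+d}$ are
$$(s,\xi)\circ(t,x)=(s+t,\;e^{tB}\xi+x),$$
$$D_\lambda(t,x)=(\lambda^2t,\lambda^{q_1}x_1,\dots,\lambda^{q_d}x_d),\qquad \|(t,x)\|_B=|t|^{1/2}+\sum_i|x_i|^{1/q_i}.$$
Thus $\|D_\lambda w\|_B=\lambda\|w\|_B$ and $(s,\xi)^{-1}\circ(t,x)=(t-s,\,x-e^{(t-s)B}\xi)$.

The *generators* are $X_i=\partial_i$ for $1\le i\le p_0$, of *weight* 1, and $Y=\partial_t+\langle Bx,\nabla\rangle$, of weight 2. Their flows are
$$e^{hX_i}(t,x)=(t,x+he_i),\qquad e^{hY}(t,x)=(t+h,e^{hB}x).$$
For a generator $Z$ of weight $m$, these formulas give
$$e^{hZ}(\zeta\circ w)=\zeta\circ e^{hZ}w,\qquad D_\lambda\, e^{hZ}w=e^{\lambda^mhZ}D_\lambda w. \tag{1}$$
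Throughout, $Zu(z)$ means the Lie derivative $\frac{d}{dh}u(e^{hZ}z)\big|_{h=0}$.

### The spaces

We treat two cases together.

* **Global case.** Here $\Omega=U=\mathbb R^{1+d}$ and $\delta(U,Z)=\infty$.
* **Local case.** Here $\Omega$ is a domain and $U$ is a bounded domain with $\overline U\subset\Omega$. We let $\delta(U,Z)$ be the largest $\delta\in(0,1]$ such that $e^{hZ}\overline U\subset\Omega$ for $|h|<\delta$.

For $u:\Omega\to\mathbb R$ and a generator $Z$ of weight $m$, set
$$[u]_{Z,\gamma}=\sup_{z\in U,\ 0<|h|<\delta(U,Z)}\frac{|u(e^{hZ}z)-u(z)|}{|h|^{\gamma/m}}.$$
Fix $\alpha\in(0,1]$, and define seminorms $\|u\|_n=\|u\|_{n,U}$ by
$$\|u\|_0=[u]_{Y,\alpha}+\sum_i[u]_{X_i,\alpha},\qquad \|u\|_1=[u]_{Y,1+\alpha}+\sum_i\|X_iu\|_0,$$
$$\|u\|_n=\|Yu\|_{n-2}+\sum_i\|X_iu\|_{n-1}\quad(n\ge2).$$
We write $u\in C^{n,\alpha}$ if the Lie derivatives involved exist on $\Omega$ and $\|u\|_{n,U}<\infty$ for every admissible $U$. This is the space $C^{n,\alpha}_B$ of [PPP] in the global case, and $C^{n,\alpha}_{B,\mathrm{loc}}(\Omega)$ in the local case.

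These are vector spaces. By definition, for $v\in C^{l,\alpha}$ and a generator $Z$ of weight $m$:

* **(H1)** if $m\le l$, then $Zv\in C^{l-m,\alpha}$ and $\|Zv\|_{l-m}\le\|v\|_l$;
* **(H2)** if $m>l$, then $[v]_{Z,l+\alpha}\le\|v\|_l$.

**Theorem** ([PPP]). *There is a constant $c$, depending only on $B$, such that the following holds in both cases, for all $n\ge0$, $\alpha\in(0,1]$ and $u\in C^{n,\alpha}$.*

**(a)** *If $2k+|\beta|_B\le n$, then $Y^k\partial^\beta u$ exists at every point of $\Omega$ and belongs to $C^{n-2k-|\beta|_B,\alpha}$.*

**(b)** *For $\zeta=(s,\xi)\in U$ and $z=(t,x)$, put*
$$T_nu(\zeta,z)=\sum_{2k+|\beta|_B\le n}\frac{Y^k\partial^\beta u(\zeta)}{k!\,\beta!}\,(t-s)^k\big(x-e^{(t-s)B}\xi\big)^\beta .$$
*Then*
$$|u(z)-T_nu(\zeta,z)|\le c\,\|u\|_{n,U}\,\|\zeta^{-1}\circ z\|_B^{\,n+\alpha}.$$
*In the global case this holds for all $z$. In the local case it holds when $\|\zeta^{-1}\circ z\|_B<\rho$, where $\rho>0$ depends only on $B,\zeta,U,\Omega$.*

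The global case is Part 3 of the main theorem of [PPP]. The local case gives Parts 1 and 2, on taking for $U$ a small intrinsic ball centred at $\zeta$.

## 2. Previous work and what is new

Taylor formulas on homogeneous groups go back to Folland and Stein [FS]. Explicit versions are due to Bonfiglioli [Bo] and to Arena, Caruso and Causa [ACC]. These results assume Euclidean differentiability, or concern stratified groups, where all generators have weight one.

The theorem above is due to [PPP]. Its main difficulty is that the derivatives $\partial_iu$ with $i>p_0$ are not assumed to exist. Hence the commutation relations of the generators cannot initially be applied to $u$. The proof in [PPP] recursively builds paths that approximate the flows of iterated commutators, and tracks cancellations along them. It is a four-stage induction on $n$ that carries three auxiliary propositions, two of which need inner inductions.

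The later treatments that I know keep the commutator paths.

* Pagliarani and Pignotti [PP] extend the local theorem to non-homogeneous groups. They write out the cases $r=1$, $n=0,3$, and refer to [PPP] for the central path estimate.
* Manfredini, Pagliarani and Polidoro [MPP] treat the kinetic group, where $r=1$, with an arbitrary weight for $Y$. They deduce (b) from (a) and prove (a) by induction.
* Pascucci and Pesce [PPe] prove a Sobolev analogue. Their Taylor estimate follows the induction of [PPP].

**What is new** is the proof, and specifically identity (4) below. It obtains all the cancellations at once from a single fact: a polynomial in $\lambda$ of degree at most $n$ that is $O(\lambda^{n+\alpha})$ as $\lambda\downarrow0$ is zero.

The argument needs no commutator paths and no induction on $n$. It is the same for all $n$, $r$ and $\alpha$, and for the local and global cases. It uses neither mollification nor distributions, and it does not require proving first that $u$ is continuous. The only analytic result applied to $u$ is Taylor's theorem in one variable. Since the proof relies on dilations, it does not cover the extension in [PP].

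Several ingredients are known. The polynomial $Q_W$ below is a truncated Chen–Fliess series [Ch, Fl]. Concatenated flows are combined with dilations in [FS], and in Antonelli and Le Donne's study of horizontally polynomial functions [AL]. Lemma 2 is a discrete-time form of Kalman's controllability criterion. Reading off $\partial_iu$ from a remainder estimate and identifying it with a commutator, as in Step 3, is an idea from [PPP].

## 3. Proof

Fix $n$, a function $u\in C^{n,\alpha}$, a set $U$ and a point $\zeta\in U$.

A *word* is a product $W=Z_1\cdots Z_N$ of generators. If $Z_i$ has weight $m_i$, then $W$ has weight $m_1+\dots+m_N$. By (H1), a word of weight $\mu\le l$ maps $C^{l,\alpha}$ into $C^{l-\mu,\alpha}$ without increasing the seminorm.

For $a\in\mathbb R^N$, define
$$\Phi_W(a)=e^{a_NZ_N}\cdots e^{a_1Z_1}(0),\qquad \lambda\cdot a=(\lambda^{m_1}a_1,\dots,\lambda^{m_N}a_N),$$
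$$Q_W(a)=\sum_{m_1k_1+\dots+m_Nk_N\le n}\frac{a_1^{k_1}\cdots a_N^{k_N}}{k_1!\cdots k_N!}\;Z_1^{k_1}\cdots Z_N^{k_N}u(\zeta).$$
So $\Phi_W(a)$ is the endpoint of the path from $0$ that follows $Z_1$ for time $a_1$, then $Z_2$ for time $a_2$, and so on. Note that $Q_W(\lambda\cdot a)$ is a polynomial in $\lambda$ of degree at most $n$.

**Lemma 1 (expansion along a path).** *Let $K\ge1$ and $\max_i|a_i|\le K$. Then*
$$\big|u\big(\zeta\circ D_\lambda\Phi_W(a)\big)-Q_W(\lambda\cdot a)\big|\le NKe^{NK}\,\|u\|_n\,\lambda^{n+\alpha}\qquad(0<\lambda<\lambda_0). \tag{2}$$
*In the global case $\lambda_0=\infty$. In the local case $\lambda_0>0$ depends only on $B,W,K,\zeta,U,\Omega$.*

*Proof.* Put $b=\lambda\cdot a$, $\zeta_0=\zeta$ and $\zeta_i=e^{b_iZ_i}\zeta_{i-1}$. By (1), $\zeta_N=\zeta\circ D_\lambda\Phi_W(a)$. In the local case, continuity of the flows lets us choose $\lambda_0$ so that all $N$ arcs lie in $U$ and $|b_i|<\delta(U,Z_i)$.

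Consider the $i$-th arc. Let $v\in C^{l,\alpha}$ and $\kappa=\lfloor l/m_i\rfloor$. By (H1), the function $f(h)=v(e^{hZ_i}\zeta_{i-1})$ has derivatives $f^{(k)}(h)=(Z_i^kv)(e^{hZ_i}\zeta_{i-1})$ for $k\le\kappa$. By (H2) applied to $Z_i^\kappa v$,
$$|f^{(\kappa)}(h)-f^{(\kappa)}(0)|\le\|v\|_l\,|h|^{(l+\alpha)/m_i-\kappa}\qquad(|h|\le|b_i|).$$
Taylor's theorem with Lagrange remainder, or this inequality itself if $\kappa=0$, gives
$$\Big|v(\zeta_i)-\sum_{m_ik\le l}\frac{b_i^k}{k!}Z_i^kv(\zeta_{i-1})\Big|\le\frac{\|v\|_l}{\kappa!}\,|b_i|^{(l+\alpha)/m_i}\le Ke^K\|v\|_l\,\lambda^{l+\alpha}. \tag{3}$$
The last step uses $(l+\alpha)/m_i\le\kappa+1$ and $K^\kappa/\kappa!\le e^K$.

Now expand along the arcs from last to first. Set
$$F_i=\sum_{m_{i+1}k_{i+1}+\dots+m_Nk_N\le n}\ \Big(\prod_{j>i}\frac{b_j^{k_j}}{k_j!}\Big)\,Z_{i+1}^{k_{i+1}}\cdots Z_N^{k_N}u(\zeta_i),$$
so that $F_N=u(\zeta_N)$ and $F_0=Q_W(b)$.

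In a term of $F_i$ of weight $\mu=\sum_{j>i}m_jk_j$, apply (3) with $v=Z_{i+1}^{k_{i+1}}\cdots Z_N^{k_N}u$ and $l=n-\mu$. The resulting Taylor sums add up to exactly $F_{i-1}$. The coefficient of this term is at most $\lambda^\mu\prod_{j>i}K^{k_j}/k_j!$ in absolute value, and $\|v\|_l\le\|u\|_n$. Therefore
$$|F_i-F_{i-1}|\le e^{(N-i)K}\cdot Ke^K\,\|u\|_n\,\lambda^{n+\alpha}.$$
Summing over $i$ gives (2). ∎

**Lemma 2 (affine choice of paths).** *Let $E=(YX_1\cdots X_{p_0})^{r+1}$. There is an affine map $A$, depending only on $B$, such that $\Phi_E(A(w))=w$ for all $w\in\mathbb R^{1+d}$.*

*Proof.* Following $X_1,\dots,X_{p_0}$ in turn adds an arbitrary vector of $V_0$ to $x$. Given $t\in\mathbb R$ and $v_0,\dots,v_r\in V_0$, start at $0$, follow $Y$ for time $t-r$, and add $v_r$. Then, for $j=r-1,\dots,0$, follow $Y$ for time $1$ and add $v_j$. This path has word $E$ and ends at
$$\Big(t,\ \sum_{j=0}^re^{jB}v_j\Big).$$
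We have $e^{jB}v=\sum_{k=0}^r j^kB^kv/k!$, and the Vandermonde matrix $(j^k)_{0\le j,k\le r}$ is invertible. So the range of the linear map $(v_0,\dots,v_r)\mapsto\sum_je^{jB}v_j$ contains every $B^kV_0=V_k$, and is all of $\mathbb R^d$.

Choose a linear right inverse $x\mapsto(v_0,\dots,v_r)$. The times along the path are then affine functions of $(t,x)$. ∎

### Proof of the theorem

Define the polynomial $P(w)=Q_E(A(w))$ on $\mathbb R^{1+d}$.

**Step 1. The expansion depends only on the endpoint.** We claim that
$$P(\Phi_W(a))=Q_W(a)\qquad\text{for every word }W\text{ and every }a. \tag{4}$$
Let $w=\Phi_W(a)$, so that also $w=\Phi_E(A(w))$. By Lemma 1, both $Q_W(\lambda\cdot a)$ and $Q_E(\lambda\cdot A(w))$ equal
$$u(\zeta\circ D_\lambda w)+O(\lambda^{n+\alpha})\qquad\text{as }\lambda\downarrow0.$$
Both are polynomials in $\lambda$ of degree at most $n$, so they are the same polynomial. Setting $\lambda=1$ proves (4).

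Differentiate the polynomial identity (4) once in each of $a_N,\dots,a_1$, at $a=0$. The left side gives $Z_1\cdots Z_NP(0)$. The right side gives the coefficient of $a_1\cdots a_N$ in $Q_W$. Hence
$$WP(0)=\begin{cases}Wu(\zeta)&\text{if $W$ has weight at most }n,\\ 0&\text{otherwise.}\end{cases} \tag{5}$$
For the empty word this reads $P(0)=u(\zeta)$, which is (4) at $a=0$.

**Step 2. The remainder.** Let $N=(r+1)(p_0+1)$ be the length of $E$. Let $K\ge1$ bound the absolute values of the coordinates of $A$ on the compact set $\{\|w\|_B=1\}$. Put $c=NKe^{NK}$, which depends only on $B$.

For $w\ne0$, take $\lambda=\|w\|_B$ and $a=A(D_{1/\lambda}w)$. By (1), $\Phi_E(\lambda\cdot a)=D_\lambda\Phi_E(a)=w$, so (4) gives $Q_E(\lambda\cdot a)=P(w)$. Lemma 1 now reads
$$|u(\zeta\circ w)-P(w)|\le c\,\|u\|_n\,\|w\|_B^{\,n+\alpha}\qquad(\|w\|_B<\rho), \tag{6}$$
where $\rho$ is the number $\lambda_0$ for $E$ and $K$. In the global case $\rho=\infty$. The estimate also holds at $w=0$, since $P(0)=u(\zeta)$.

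**Step 3. The derivatives.** On smooth functions, $[\partial_v,Y]=\partial_{Bv}$, where $\partial_v=\langle v,\nabla\rangle$. If $e_i\in V_j$, write $e_i=B^jv$ with $v\in V_0$, and expand the $j$-fold commutator
$$L_i=[\cdots[[\partial_v,Y],Y],\dots,Y]$$
as a linear combination of words of weight $q_i=2j+1$. This combination depends only on $B$, and $L_if=\partial_if$ for smooth $f$.

Suppose $q_i\le n$. Taking $w=(0,he_i)$ in (6) gives
$$u(s,\xi+he_i)=P(0,he_i)+O\big(|h|^{(n+\alpha)/q_i}\big)=P(0,he_i)+o(h).$$
So $\partial_iu(\zeta)$ exists. Since $P$ is smooth, (5) gives
$$\partial_iu(\zeta)=\partial_iP(0)=L_iP(0)=L_iu(\zeta).$$
As $n$, $u$, $U$ and $\zeta$ were arbitrary, we have shown that $\partial_ig=L_ig\in C^{l-q_i,\alpha}$ whenever $g\in C^{l,\alpha}$ and $q_i\le l$.

Write $L^\beta=L_1^{\beta_1}\cdots L_d^{\beta_d}$. Repeated use of this fact and of (H1) gives
$$Y^k\partial^\beta u=Y^kL^\beta u\in C^{n-2k-|\beta|_B,\alpha}\qquad(2k+|\beta|_B\le n). \tag{7}$$
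This proves (a).

**Step 4. The coefficients of $P$.** The integral curve of $Y$ through $0$ is the $t$-axis. Hence, for all $k$ and $\beta$,
$$\partial_t^k\partial^\beta P(0)=Y^k\partial^\beta P(0)=Y^kL^\beta P(0).$$
The operator $Y^kL^\beta$ is a linear combination of words of weight $2k+|\beta|_B$. By (5) and (7), the right side is $Y^k\partial^\beta u(\zeta)$ when this weight is at most $n$, and $0$ otherwise. Thus
$$P(t,x)=\sum_{2k+|\beta|_B\le n}\frac{Y^k\partial^\beta u(\zeta)}{k!\,\beta!}\,t^kx^\beta ,$$
that is, $P(\zeta^{-1}\circ z)=T_nu(\zeta,z)$. Now (6) with $w=\zeta^{-1}\circ z$ is (b). ∎

## 4. Two remarks

**An example of identity (4).** Take $d=2$, $X=\partial_1$, $Y=\partial_t+x_1\partial_2$ and $n=3$. Then $E=YXYX$, and
$$\Phi_E(a)=(a_1+a_3,\ a_2+a_4,\ a_2a_3),\qquad A(t,x_1,x_2)=(t-1,\ x_2,\ 1,\ x_1-x_2).$$
With $(t,x_1,x_2)=\Phi_E(a)$, the terms of $Q_E(a)$ that involve both fields are
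$$(a_1a_2+a_1a_4+a_3a_4)\,YXu(\zeta)+a_2a_3\,XYu(\zeta)=tx_1\,YXu(\zeta)+x_2\,(XY-YX)u(\zeta).$$
They depend only on the endpoint, and the commutator appears as the coefficient of $x_2$. Step 1 shows, without computation, that such a regrouping occurs for every $B$, $n$ and path.

**The constant decays with the order.** Put $M=\sqrt{n+1}$. In Step 2, apply Lemma 1 with $(\lambda/M,\ M\cdot a,\ M^2K)$ in place of $(\lambda,a,K)$. The path is unchanged, and the constant in (b) becomes
$$NK(n+1)\,e^{NK(n+1)}(n+1)^{-(n+\alpha)/2}\le C^{\,n+1}(n+1)^{-n/2},$$
with $C$ depending only on $B$.

This rate cannot be improved by more than an exponential factor. Indeed, take $n=2k+1$, $\alpha=1$ and $u=t^{k+1}/(k+1)!$. Then $\|u\|_n=1$ and $T_nu(0,\cdot)=0$. Evaluating (b) at $\zeta=0$ and $z=(t,0)$ shows that the constant is at least $1/(k+1)!\ge(n+1)^{-n/2}$.

## References

[ACC] G. Arena, A. O. Caruso, A. Causa, *Taylor formula on step two Carnot groups*, Rev. Mat. Iberoam. 26 (2010), 239–259.

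[AL] G. Antonelli, E. Le Donne, *Polynomial and horizontally polynomial functions on Lie groups*, arXiv:2011.13665.

[Bo] A. Bonfiglioli, *Taylor formula for homogeneous groups and applications*, Math. Z. 262 (2009), 255–279.

[Ch] K.-T. Chen, *Integration of paths, geometric invariants and a generalized Baker–Hausdorff formula*, Ann. of Math. 65 (1957), 163–178.

[Fl] M. Fliess, *Fonctionnelles causales non linéaires et indéterminées non commutatives*, Bull. Soc. Math. France 109 (1981), 3–40.

[FS] G. B. Folland, E. M. Stein, *Hardy Spaces on Homogeneous Groups*, Princeton University Press, 1982.

[LP] E. Lanconelli, S. Polidoro, *On a class of hypoelliptic evolution operators*, Rend. Sem. Mat. Univ. Politec. Torino 52 (1994), 29–63.

[MPP] M. Manfredini, S. Pagliarani, S. Polidoro, *Intrinsic Hölder spaces for fractional kinetic operators*, arXiv:2309.16350.

[PP] S. Pagliarani, M. Pignotti, *Intrinsic Taylor formula for non-homogeneous Kolmogorov-type Lie groups*, arXiv:1707.01422.

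[PPe] A. Pascucci, A. Pesce, *Sobolev embeddings for kinetic Fokker–Planck equations*, arXiv:2209.05124.

[PPP] S. Pagliarani, A. Pascucci, M. Pignotti, *Intrinsic Taylor formula for Kolmogorov-type homogeneous groups*, J. Math. Anal. Appl. 435 (2016), 1054–1087; arXiv:1501.03050.
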